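\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cp}{\mathsf{cp}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\bd}{\boldsymbol{\Delta}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\tr}{{\boldsymbol t}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Nuttall's theorem with Szeg\H{o} weights]{Nuttall's theorem with Szeg\H{o} weights on algebraic S-contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

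\begin{abstract}
Nuttall's theorem gives strong asymptotics of the diagonal Pad\'e approximants to the Cauchy integral of a smooth non-vanishing density on a segment. On a general algebraic S-contour it is known for holomorphic densities. We prove it on every such contour for complex measures whose modulus satisfies Szeg\H{o}'s condition and whose argument is continuous up to a term smaller than $\pi/2$, provided that the density is continuous and non-zero at the points where three or more arcs meet. This proviso cannot be omitted on any contour that has such a point. We also treat the degenerate indices, and we bound the error when the density is continuous.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $f$ be a function holomorphic at infinity. For every $n$ there are polynomials $P_n$ and $Q_n\not\equiv0$ of degree at most $n$ such that
\begin{equation}
\label{linsys}
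R_n(z):=(Q_nf-P_n)(z)=O\big(z^{-n-1}\big)\quad\text{as}\quad z\to\infty.
\end{equation}
The ratio $[n/n]_f:=P_n/Q_n$ does not depend on the choice of the pair and is the $n$-th \emph{diagonal Pad\'e approximant} to $f$. We call any such $Q_n$ a \emph{Pad\'e denominator}. The index $n$ is \emph{normal} if all the denominators have degree $n$, in which case exactly one of them is monic.

Stahl \cite{St85,St86,St97} proved that the approximants to an algebraic function converge in capacity outside the branch cut of least logarithmic capacity $\cp(\cdot)$. Such cuts are modeled by the following class of sets, taken from \cite{Y15}.

\begin{definition}
\label{def:S}
Let $\Delta\subset\C$ be a compact set with connected complement $D:=\overline\C\setminus\Delta$, made up of finitely many open analytic arcs and their endpoints. Suppose that every endpoint belongs either to one arc or to at least three, and denote the corresponding sets of endpoints by $E_0$ and $E_1$. We call $\Delta$ an algebraic S-contour if the Green function $g_\Delta$ of $D$ with pole at infinity has equal normal derivatives on the two sides of each arc. The points of $E_1$ are called junctions.
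\end{definition}

Let $E_\Delta$ be the set of endpoints at which an odd number of arcs meet. Every component of $\Delta$ is a tree, and each of its arcs splits it into two parts with an odd number of points of $E_\Delta$ in each. Hence $|E_\Delta|=2g+2$ for some $g\geq0$, and
\[
w(z):=\prod_{e\in E_\Delta}(z-e)^{1/2}=z^{g+1}+\cdots
\]
is holomorphic in $\C\setminus\Delta$, with $w^+=-w^-$ on the arcs. Nuttall \cite{Nut84} conjectured that the denominators and the remainders of the approximants to
\begin{equation}
\label{frho}
f(z)=\frac1{2\pi\ic}\int_\Delta\frac{\rho(t)}{t-z}\frac{\dd t}{w^+(t)},
\end{equation}
where $\rho$ is H\"older continuous and non-vanishing, are asymptotic to the solutions of a scalar boundary value problem on the Riemann surface of $w$.

Weights of Bernstein--Szeg\H{o} type were treated by Akhiezer \cite{Akh60} on several intervals, and by Nuttall and Singh \cite{NutS77} on general contours. Nuttall \cite{Nut90} settled the case of a segment and Suetin \cite{Suet00,Suet03} that of disjoint arcs. Baratchart and Yattselev allowed Dini-continuous weights on one arc \cite{BY09} and on three arcs with a common endpoint \cite{BY13}. On an arbitrary algebraic S-contour, the best result known to us is the theorem of Yattselev \cite{Y15}, in which $\rho$ is holomorphic and non-vanishing near $\Delta$. The H\"older case was announced there, but we are not aware of a published proof. Weights that are holomorphic on each arc, with jumps or power singularities at its ends, were studied by Aptekarev and Yattselev \cite{AY15} on generic contours, and by Barhoumi and Yattselev \cite{BarY20,BarY24} on a cross and a trefoil.

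All these strong asymptotic formulae need some smoothness of $\rho$. For positive measures on the real line none is needed: by the theorems of Szeg\H{o} \cite{Szego} and Widom \cite{Wid69}, it is enough that $\log\rho$ be integrable. In this note we show that the same is true in the non-Hermitian setting, everywhere except at the junctions. Put
\[
\dd\sigma:=|\dd t/w^+(t)|,\qquad \xi\,\dd\sigma:=\dd t/w^+(t).
\]
Neither $\sigma$ nor the unimodular function $\xi$ depends on the orientation of the arcs, and $\xi$ extends continuously to $\Delta\setminus E_1$.

\begin{definition}
\label{def:mu}
Let $\nu=|\rho|\sigma+\nu_s$ be a finite positive measure on $\Delta$, with $\nu_s$ singular with respect to $\sigma$. Let $\theta$ be a real Borel function on $\Delta$ and $\rho:=|\rho|e^{\ic\theta}$. We call $\dd\mu:=(2\pi\ic)^{-1}e^{\ic\theta}\xi\,\dd\nu$ a Szeg\H{o} measure if
\begin{itemize}
\item[(S1)] $\log|\rho|\in L^1(\sigma)$;
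\item[(S2)] $\sup_\Delta|\theta-\theta_0|<\pi/2$ for some continuous real function $\theta_0$;
\item[(S3)] $\rho$ is continuous and non-zero at each junction, and no junction lies in the support of $\nu_s$.
\end{itemize}
\end{definition}

We prove Nuttall's formula for $f(z)=\int(t-z)^{-1}\dd\mu(t)$, where $\mu$ is any Szeg\H{o} measure on any algebraic S-contour. This covers \eqref{frho} for every continuous non-vanishing $\rho$, and in particular the conjecture in full. Condition (S3) is void if $\Delta$ has no junctions. If it has one, we show that the formula is false without (S3), even for a weight with continuous argument and with modulus bounded above and below. The weights of \cite{AY15,BarY20,BarY24} that jump or degenerate at a junction are not covered by our theorems. That junctions can cause a real obstruction was first shown for such weights, on the symmetric trefoil, in \cite{BarY24}.

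The proof uses compactness instead of the matrix Riemann--Hilbert method, and several of its ingredients have earlier sources. Reflecting a polynomial across the contour to obtain a test function is the idea behind Stahl's $n$-th root asymptotics \cite{St86}. The combination of compactness with localization is modeled on the finite section method for Toeplitz operators \cite{BS}. Magnus \cite{Mag87} used Toeplitz matrices to prove convergence of the approximants on a segment, for a continuous non-vanishing function times an almost everywhere positive one. Our cut-off functions are of the kind familiar from Levinson's $\log\log$ theorem \cite{Koosis}. Standard facts on Hardy and Smirnov classes are taken from \cite{Duren,Garnett}.

Section~\ref{sec:bvp} sets up the boundary value problem. Section~\ref{sec:main} contains the statements of the theorems, followed by their proofs.

\section{Boundary Value Problem}
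\label{sec:bvp}

Fix an algebraic S-contour $\Delta$, and $L>1$ such that $\Delta\subset\{|z|<L\}$. Constants denoted by $C$ do not depend on $n$.

\subsection{Riemann Surface}
\label{ssec:RS}

Let $\RS$ be the Riemann surface of $w$, which has genus $g$. We write $\pi$ for its projection onto $\overline\C$, $\z\mapsto\z^*$ for the involution, and $z=\pi(\z)$. The set $\bd:=\pi^{-1}(\Delta)$ divides $\RS$ into two copies $D^{(0)}$ and $D^{(1)}$ of $D$, on which $w(z^{(k)})=(-1)^kw(z)$. We orient $\bd$ so that $D^{(0)}$ lies on its left, and put $\RS_L:=\pi^{-1}(\{|z|\leq L\})$.

Unless stated otherwise, we identify $D$ with $D^{(0)}$ and $\bd$ with the two-sided boundary of $D$. A measure on $\Delta$ is lifted to $\bd$ by placing a copy on each side. For example, $\dd t/w(\tr)$ is the lift of $\dd t/w^+(t)$.

Set $G(z^{(k)}):=(-1)^kg_\Delta(z)$. By the equality of the normal derivatives, $G$ is harmonic across the arcs. Being bounded near their endpoints, it is harmonic on the whole finite part of $\RS$, where its zero set is $\bd$.

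Let $k$ arcs issue from a point $t_0\in\Delta$, with $k=2$ for an interior point of an arc. Near $\pi^{-1}(t_0)$ we have $G=\im\Lambda$, where $\Lambda$ is holomorphic, vanishes on $\pi^{-1}(t_0)$, and satisfies $\Lambda(\z^*)=-\Lambda(\z)$. Counting the branches of $\{G=0\}$, we see that $\Lambda^2$ is a function of $z$ with a zero of order $k$ at $t_0$. Thus $x:=\Lambda^{2/k}$ is a conformal coordinate at $t_0$ in which
\begin{equation}
\label{local}
\Delta=\{x^k\geq0\},\qquad g_\Delta=\big|\im x^{k/2}\big|.
\end{equation}

As a coordinate on $\RS$ we use $\zeta=\pm x$ for even $k$ and $\zeta=x^{1/2}$ for odd $k$. In this coordinate $\bd$ is a union of radii, the sectors between them belong alternately to $D^{(0)}$ and $D^{(1)}$, and $\dd\sigma\asymp|\dd\zeta|$. Points with $k\leq2$ are called \emph{regular}. Near them $\bd$ is the real diameter, and we let $D^{(0)}$ be the upper half-disc.

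\subsection{Cauchy Kernel}

For a finite measure $\lambda$ on $\bd$ and finite $\z\notin\bd$, put
\[
\CC\lambda(\z):=\int_{\bd}\frac{w(\z)+w(\tr)}{2(t-z)}\,\dd\lambda(\tr).
\]
On the finite part of $\RS\times\RS$, the only singularity of this kernel is a simple pole on the diagonal. Hence, in a coordinate disc centered on $\bd$,
\begin{equation}
\label{localC}
\CC\lambda(\zeta)=\int\frac{c(s)\,\dd\lambda(s)}{s-\zeta}+\text{a holomorphic function},\qquad c(s):=\frac{w}{\dd t/\dd s}.
\end{equation}
Here the integral is over the part of $\bd$ in the disc, and $c$ is holomorphic and non-vanishing. If $\dd\lambda=\phi\,\dd t/(2\pi\ic w(\tr))$, this integral is the usual Cauchy integral of $\phi$.

\subsection{Szeg\H{o} Function}

Given $\log\rho=\log|\rho|+\ic\theta\in L^1(\sigma)$, define
\[
S(z):=\exp\left\{-\frac{w(z)}{2\pi\ic}\int_\Delta\frac{\log\rho(t)}{t-z}\frac{\dd t}{w^+(t)}\right\}.
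\]
This function is holomorphic and non-vanishing in $\C\setminus\Delta$, and $S^+S^-=1/\rho$ almost everywhere. It may have an essential singularity at infinity, which will do no harm.

\begin{lemma}
\label{lem:S}
Assume {\rm(S1)--(S3)}.
\begin{itemize}
\item[(i)] Near a regular point, $S$ is an outer function in small half-discs, and both $|\rho||S^\pm|^2$ and their reciprocals are integrable.
\item[(ii)] Near a point over a junction, $|S|^{\pm1}\leq C\dist(\zeta,\bd)^{-1/4}$, and the traces of $S$ and $1/S$ are square integrable.
\end{itemize}
\end{lemma}

\begin{proof}
The function equal to $\log S$ on $D^{(0)}$ and to $-\log S$ on $D^{(1)}$ is $-\CC\lambda$, where $\dd\lambda=\log\rho\,\dd t/(2\pi\ic w(\tr))$. We apply \eqref{localC}. Denote by $H$ the Hilbert transform, and recall Zygmund's theorem: $e^{|H\phi|}$ is locally integrable when $\phi$ is real and compactly supported and $\sup|\phi|<\pi/2$.

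(i) On a short diameter, $\theta$ is the sum of a constant and a function $\theta_1$ with $\sup|\theta_1|<\pi/2$. In a smaller half-disc, $\log|S|$ therefore differs by a bounded function from the Poisson integral of $\frac12(-\log|\rho|\pm H\theta_1)$. Both claims follow.

(ii) By (S2) and (S3), $\log\rho$ is continuous at the junction $e$. The Cauchy integral of the constant $\log\rho(e)$ is bounded near $\zeta=0$, because $\bd$ bounds the sectors of $D^{(0)}$. In a small disc, $\log\rho-\log\rho(e)$ is bounded by a number $\eta$ that is as small as we please. Its Cauchy integral over one radius is at most $C\eta\log(1/d)+C$ at distance $d$ from that radius, and Zygmund's theorem controls it on the radius itself. Summing over the radii gives the claim.
\end{proof}

It follows that $S\in L^2(\bd,|\rho|\sigma)$, and that $1/S$ belongs to $H^1$ near each regular point. By (ii), small circles around the junctions contribute $o(1)$ to integrals of $S^{-1}\dd z/w$. Hence Cauchy's theorem applies up to the boundary to this differential multiplied by any function holomorphic near $\bd$.

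\subsection{Auxiliary Functions}

We need a single-valued substitute for the $n$-th power of the exterior mapping function. The functions below are those that Nuttall and Singh \cite{NutS77} attach to Bernstein--Szeg\H{o} weights, with the weight allowed to depend on $n$. Fix a closed disc $K_0\subset\{|z|>L\}$.

\begin{lemma}
\label{lem:r}
There is an integer $d\geq0$ such that for every $n>d+g$ one can find a rational function $r_n$ on $\RS$ with divisor
\[
(n-d)\infty^{(1)}+\sum_{i=1}^dz_{n,i}^{(1)}-n\infty^{(0)},\qquad z_{n,i}\in K_0.
\]
If it is normalized by $r_n(z^{(0)})=(1+o(1))(z/\cp(\Delta))^n$ as $z\to\infty$, then
\begin{equation}
\label{rn}
|r_n|=e^{nG+\gamma_n},
\end{equation}
where the functions $\gamma_n$ are harmonic and uniformly bounded in a neighborhood of $D^{(0)}\cup\RS_L$.
\end{lemma}

\begin{proof}
If $g=0$, take $d=0$. Otherwise, Abel's map sends the set of $g$-tuples of points of $K_0^{(1)}$ onto a subset of the Jacobian with non-empty interior. The Jacobian is a compact connected group, so the sum of $N$ copies of this subset is the whole group for some $N$. Abel's theorem now gives $r_n$ with $d=Ng$.

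The function $\log|r_n|-nG$ is the sum of the $d$ bipolar Green functions with singularities at $z_{n,i}^{(1)}$ and $\infty^{(1)}$, each normalized to vanish at $\infty^{(0)}$. These depend continuously on $z_{n,i}\in K_0$, which gives the bound.
\end{proof}

Write $r_n(z):=r_n(z^{(0)})$ and $r_n^*(z):=r_n(z^{(1)})$. Then
\[
r_n=a_n+b_nw,\qquad r_n^*=a_n-b_nw,\qquad p_n:=r_nr_n^*,
\]
where $a_n$, $b_n$, $p_n$ are polynomials of degrees $n$, $n-g-1$, $d$. On $\Delta$ we have $r_n^+r_n^-=p_n$. By \eqref{rn}, $|p_n|\asymp1$ on $\{|z|\leq L\}$. Thus $\{p_n\}$ is precompact, and each of its limit points has degree $d$ and all its zeros in $K_0$.

\subsection{A Family of BVPs}

A solution of BVP$_n$ is a pair $(\Psi_n,\Psi_n^*)$ of functions holomorphic in $\C\setminus\Delta$ such that
\begin{itemize}
\item[(a)] $\Psi_n=O(z^n)$ and $\Psi_n^*=O(z^{g-n})$ at infinity;
\item[(b)] the function equal to $\Psi_n/S$ on $D^{(0)}$ and to $\Psi_n^*S$ on $D^{(1)}$ extends holomorphically across $\bd$.
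\end{itemize}
Condition (b) is Nuttall's relation $(\Psi_n^*)^\pm=\rho\Psi_n^\mp$, together with the natural restriction on growth near $\Delta$.

\begin{definition}
\label{def:N}
For $0<\varepsilon<1/L$, let $\N_\varepsilon=\N_\varepsilon(\rho)$ be the set of those $n>d+g+1$ for which {\rm BVP}$_n$ and {\rm BVP}$_{n-1}$ have solutions such that $z^{-n}\Psi_n$ and $z^{n-1-g}\Psi_{n-1}^*$ do not vanish in $\{1/\varepsilon<|z|\leq\infty\}$.
\end{definition}

For holomorphic non-vanishing $\rho$ these are the problem and the index sets of \cite[Section~2]{Y15}. It is shown there that BVP$_n$ has a non-zero solution for every $n$, expressed through theta functions, and that $\N_\varepsilon$ is infinite for all small $\varepsilon$.

Both facts extend to any $\rho$ with $\log\rho\in L^1(\sigma)$. Indeed, the functionals $q\mapsto\int t^jq\,\dd t/w^+$, $0\leq j<g$, are linearly independent on polynomials. So there is a polynomial $q$ such that $\int t^j(\log\rho-q)\,\dd t/w^+=0$ for these $j$. The ratio $\widetilde S$ of the Szeg\H{o} functions of $\rho$ and $e^q$ is then holomorphic and non-vanishing in all of $D$. Multiplication by $(\widetilde S,1/\widetilde S)$ turns the solutions for $e^q$ into those for $\rho$ and preserves their zeros.

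To pass to the limit in $n$, we divide by $r_n$. Let $p$ belong to the closure of $\{p_n\}$. Denote by $\HH^{i,j}(p)$ the space of pairs $(u,v)$ holomorphic in $\C\setminus\Delta$ such that $u=O(z^i)$ and $v=O(z^{g+j})$ at infinity, and such that the function
\begin{equation}
\label{Theta}
\Theta(z^{(0)}):=(u/S)(z),\qquad \Theta(z^{(1)}):=(vS/p)(z)
\end{equation}
extends holomorphically across $\bd$. The map $(\Psi,\Psi^*)\mapsto(\Psi/r_n,r_n\Psi^*)$ identifies the solutions of BVP$_n$ with $\HH^{0,0}(p_n)$, and those of BVP$_{n-1}$ with $\HH^{-1,1}(p_n)$.

For any two such pairs, the functions
\[
uv=p\,\Theta(\z)\Theta(\z^*),\qquad W:=\frac{u\tilde v-\tilde uv}{w}=p\,\frac{\Theta(\z)\tilde\Theta(\z^*)-\tilde\Theta(\z)\Theta(\z^*)}{w(\z)}
\]
are entire in $z$. We call $W$ the Wronskian of the pairs. If $(u,v)\in\HH^{0,0}(p)$ is non-zero, then neither $u$ nor $v$ vanishes identically, and $uv$ is a polynomial of degree at most $g$. In particular, $u$ has at most $g$ zeros in $D$, including those at infinity.

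\begin{lemma}
\label{lem:compact}
Let $\log\rho\in L^1(\sigma)$, and let $p_n\to p$ along a sequence of indices, repetitions being allowed.
\begin{itemize}
\item[(i)] If $(u_n,v_n)\in\HH^{i,j}(p_n)$ and $\max_{\RS_L}|\Theta_n|=1$, then a subsequence converges, locally uniformly in $\C\setminus\Delta$, to a non-zero element of $\HH^{i,j}(p)$. Along it, $\Theta_n\to\Theta$ uniformly on $\bd$.
\item[(ii)] If the indices lie in $\N_\varepsilon$, then $\HH^{-1,0}(p)=\{0\}$. The spaces $\HH^{0,0}(p)$ and $\HH^{-1,1}(p)$ are spanned by single pairs $(u_1,v_1)$ and $(u_2,v_2)$, whose Wronskian is a non-zero constant. Moreover, $u_1$ and $z^{-g-1}v_2$ do not vanish in $\{1/\varepsilon<|z|\leq\infty\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{Theta}, $u_n$ and $v_n$ are locally bounded in $\{|z|\leq L\}\setminus\Delta$. By the maximum principle, $z^{-i}u_n$ and $z^{-g-j}v_n$ are bounded in $\{|z|\geq L\}$. Hence a subsequence converges in $\C\setminus\Delta$, and $\Theta_n$ converges uniformly on $\RS_L$. The limit satisfies $\max_{\RS_L}|\Theta|=1$.

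(ii) Apply (i) and Hurwitz's theorem to the solutions from Definition~\ref{def:N}. This gives pairs $(u_1,v_1)$ and $(u_2,v_2)$ with the stated non-vanishing. Their Wronskian is entire and has a finite non-zero limit at infinity, so it is a non-zero constant.

If $(u,v)\in\HH^{-1,0}(p)$, its Wronskians with both pairs tend to zero at infinity. Hence they vanish identically, and $u=v=0$. It follows that an element of $\HH^{0,0}(p)$ is determined by $u(\infty)$, and an element of $\HH^{-1,1}(p)$ by the leading coefficient of $v$.
\end{proof}

In particular, for $n\in\N_\varepsilon$ there is exactly one solution of BVP$_n$ with $z^{-n}\Psi_n(z)\to1$ at infinity. From now on $(\Psi_n,\Psi_n^*)$ denotes this solution. By Lemma~\ref{lem:compact}, the pairs
\begin{equation}
\label{pairs}
\cp(\Delta)^{-n}\big(\Psi_n/r_n,\;r_n\Psi_n^*\big),\qquad n\in\N_\varepsilon,
\end{equation}
form a precompact family with non-zero limit points. Thus $|\Psi_n|$ and $|\Psi_n^*|$ are of order $\cp(\Delta)^ne^{ng_\Delta}$ and $\cp(\Delta)^ne^{-ng_\Delta}$ on compact subsets of $\C\setminus\Delta$, except near at most $g$ points.

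\section{Main Results}
\label{sec:main}

Let $\mu$ be a measure as in Definition~\ref{def:mu}, $f(z)=\int(t-z)^{-1}\dd\mu(t)$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. Relation \eqref{linsys} is equivalent to
\[
\int t^jQ_n(t)\,\dd\mu(t)=0,\quad 0\leq j<n,\qquad R_n(z)=\int\frac{Q_n(t)\,\dd\mu(t)}{t-z}.
\]

\begin{theorem}
\label{thm:main}
Let $\mu$ be a Szeg\H{o} measure on an algebraic S-contour $\Delta$. Then all large $n\in\N_\varepsilon$ are normal. As $n\to\infty$ in $\N_\varepsilon$, the monic denominators satisfy
\begin{equation}
\label{SA}
\left\{
\begin{array}{rcl}
Q_n&=&\Psi_n+o(1)\,\cp(\Delta)^ne^{ng_\Delta},\smallskip\\
wR_n&=&\Psi_n^*+o(1)\,\cp(\Delta)^ne^{-ng_\Delta},
\end{array}
\right.
\end{equation}
locally uniformly in $\C\setminus\Delta$, and
\[
\int\big|Q_n-\Psi_n^+-\Psi_n^-\big|^2|\rho|\,\dd\sigma+\int|Q_n|^2\,\dd\nu_s=o\big(\cp(\Delta)^{2n}\big).
\]
\end{theorem}

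The restriction to $\N_\varepsilon$ serves only to single out one solution of the boundary value problem. The next theorem covers all indices, normal or not.

\begin{theorem}
\label{thm:all}
Let $\mu$ be a Szeg\H{o} measure, and let $Q_n$ be any Pad\'e denominators scaled so that $\|Q_n\|=1$. Every infinite set of indices contains a subsequence along which $p_n\to p$ and
\[
Q_n/r_n\to u,\qquad wr_nR_n\to v
\]
locally uniformly in $\C\setminus\Delta$, where $(u,v)$ is a non-zero element of $\HH^{0,0}(p)$. Along this subsequence,
\[
\int\big|Q_n-r_n^+u^+-r_n^-u^-\big|^2|\rho|\,\dd\sigma+\int|Q_n|^2\,\dd\nu_s\to0.
\]
\end{theorem}

By the maximum principle, $Q_n/r_n\to u$ also holds near infinity. Hurwitz's theorem then shows that, for any closed set $K\subset D$ and all large $n$, the approximant $[n/n]_f$ has at most $g$ poles in $K$. Furthermore,
\[
f-[n/n]_f=\frac{R_n}{Q_n}=\frac{v+o(1)}{wr_n^2\,(u+o(1))}.
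\]
Hence, if $K$ is also bounded, then $|f-[n/n]_f|\asymp e^{-2ng_\Delta}$ on $K$ for all large $n$, outside at most $g$ discs of any prescribed radius.

For continuous weights the error is controlled by
\[
\mathcal E_n:=\min_{\deg\ell\leq n}\ \max_\Delta|1/\rho-\ell|,
\]
the quantity used in \cite{BY13} for Dini-continuous weights on three arcs.

\begin{theorem}
\label{thm:rate}
Let $f$ be given by \eqref{frho} with $\rho$ continuous and non-vanishing on $\Delta$. Then for all large $n\in\N_\varepsilon$,
\[
\big\|Q_n-\Psi_n^+-\Psi_n^-\big\|\leq C\,\mathcal E_n\,\cp(\Delta)^n.
\]
Locally uniformly in $\C\setminus\Delta$, the terms $o(1)$ in \eqref{SA} are $O(\mathcal E_n+e^{-ng_\Delta})$ and $O(\mathcal E_n)$, respectively.
\end{theorem}

When $\rho$ is holomorphic, $\mathcal E_n$ decays geometrically, and we recover on compact sets the geometric rate of \cite{Y15}.

None of the three conditions in Definition~\ref{def:mu} can be discarded. Without (S1) there is no Szeg\H{o} function. The inequality in (S2) must be strict. Indeed, for $\rho(t)=\operatorname{sign}t$ on $[-1,1]$ no odd index is normal, although $g=0$ and $\N_\varepsilon$ contains all large integers. As for (S3), we have the following theorem.

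\begin{theorem}
\label{thm:counter}
Let $e$ be a junction of an algebraic S-contour $\Delta$, $z_0\in\C\setminus\Delta$, and $0<\eta<1/2$. There is a weight $\rho=|\rho|e^{\ic\theta}$, continuous on $\Delta\setminus\{e\}$, with $1/2\leq|\rho|\leq C$, $\theta$ continuous on $\Delta$, and $|\theta|<\eta$, for which \eqref{SA} fails. More precisely, for some $\varepsilon>0$ the monic denominators of \eqref{frho} satisfy
\[
|Q_n(z_0)|\,\cp(\Delta)^{-n}e^{-ng_\Delta(z_0)}\to\infty
\]
along a sequence of normal indices in $\N_\varepsilon(\rho)$.
\end{theorem}

Thus Nuttall's formula holds for all measures satisfying (S1) and (S2) if and only if $\Delta$ has no junctions.

Theorems~\ref{thm:main}--\ref{thm:rate} rest on the following proposition, which we prove in Sections~\ref{ssec:apriori}--\ref{ssec:strong}.

\begin{proposition}
\label{prop}
Let $\mu$ be a Szeg\H{o} measure. For $n$ in an infinite set, let $Q_n$ be a polynomial of degree at most $n$ and $\varphi_n\in L^2(\nu)$. Suppose that $\|Q_n\|\leq1$, $\|\varphi_n\|\to0$, and
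\[
\int t^j(Q_n+\varphi_n)\,\dd\mu=0,\qquad 0\leq j<n.
\]
Put $R_n(z):=\int(t-z)^{-1}(Q_n+\varphi_n)\,\dd\mu$, $u_n:=Q_n/r_n$, and $v_n:=wr_nR_n$. Then along a subsequence $p_n\to p$, the pairs $(u_n,v_n)$ converge locally uniformly in $\C\setminus\Delta$ to some $(u,v)\in\HH^{0,0}(p)$, and $\|Q_n-F_n\|\to0$, where
\[
F_n:=\frac p{p_n}\big(r_n^+u^++r_n^-u^-\big)\quad\sigma\text{-a.e.},\qquad F_n:=0\quad\nu_s\text{-a.e.}
\]
\end{proposition}

\subsection{A Priori Bounds}
\label{ssec:apriori}

Put $\delta(z):=\min\{1,\dist(z,\Delta)\}$, and let $\omega_z$ be the harmonic measure of $D$, viewed on $\bd$. Locally $\dd\omega_\infty=|\dd\Lambda|/2\pi\leq C\,\dd\sigma$. By \eqref{local}, each $z\in D$ is joined to a fixed compact subset of $D$ by a Harnack chain of length $O(1+\log(1/\delta(z)))$. Hence $\omega_z\leq C\delta(z)^{-A}\sigma$ for some $A\geq1$.

The harmonic function $U(z):=\frac12\int\log|\rho|\,\dd\omega_z$ therefore satisfies $|U|\leq C\delta^{-A}$. The function $u_n$ is holomorphic in $D$ and continuous up to $\bd$, so Jensen's inequality gives
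\begin{equation}
\label{jensen}
|u_n(z)|^2e^{2U(z)}\leq\int|u_n|^2|\rho|\,\dd\omega_z\leq C\delta(z)^{-A}\|Q_n\|^2.
\end{equation}

To bound $v_n$, let $\dd m_n:=(Q_n+\varphi_n)\,\dd\mu$, and define $\dd\lambda_n(\tr):=r_n(\tr^*)\,\dd m_n(t)$ on $\bd$. Adding the contributions of the two sides of $\Delta$, we get
\[
\CC\lambda_n(\z)=\int\frac{a_n(t)w(\z)-(b_nw^2)(t)}{t-z}\,\dd m_n(t).
\]
Since $\deg a_n=n$ and $\deg(b_nw^2)=n+g+1$, orthogonality yields
\[
\int\frac{a_n(t)\,\dd m_n(t)}{t-z}=(a_nR_n)(z),\qquad\int\frac{(b_nw^2)(t)\,\dd m_n(t)}{t-z}=(b_nw^2R_n+q_n)(z),
\]
where $q_n$ is a polynomial of degree at most $g$. Consequently,
\begin{equation}
\label{Z}
Z_n(\z):=-w(\z)r_n(\z^*)R_n(z)=-\CC\lambda_n(\z)-q_n(z).
\end{equation}
This function equals $v_n$ on $D^{(1)}$ and $-(r_n^*/r_n)v_n$ on $D^{(0)}$.

By \eqref{rn}, the total variations of $\lambda_n$ and $a_nm_n$ are at most $C\|Q_n+\varphi_n\|$. On the circle $|z|=L$ of $D^{(0)}$ we have $Z_n=-w(r_n^*/a_n)(a_nR_n)$, and $r_n^*/a_n\to0$ there. Hence $|q_n|\leq C\|Q_n+\varphi_n\|$ on this circle. Together with \eqref{jensen} and \eqref{Z}, this shows that
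\begin{equation}
\label{apriori}
|u_n|\leq\exp\big(C\delta^{-A}\big)\|Q_n\|,\qquad|v_n|\leq C\delta^{-1}\|Q_n+\varphi_n\|\qquad\text{for }|z|\leq L.
\end{equation}
The maximum principle then bounds $u_n$ and $z^{-g}v_n$ for $|z|\geq L$.

We pass to a subsequence along which
\begin{itemize}
\item $p_n\to p$, $q_n\to q$, and $|r_n|$ converges uniformly on $\bd$;
\item $u_n\to u$ and $v_n\to v$ locally uniformly in $\C\setminus\Delta$;
\item the traces of $u_n$ converge weakly in $L^2(\bd,\nu)$.
\end{itemize}
Clearly, $u=O(1)$ and $v=O(z^g)$ at infinity.

\subsection{Regular Points}
\label{ssec:regular}

Consider a coordinate disc at a regular point. In its upper half, let $O$ be a holomorphic function with $|O|=e^U$. It is outer, and $|O|^2=|\rho|$ almost everywhere on the diameter. The middle term of \eqref{jensen} is a harmonic majorant of $|u_nO|^2$. So the functions $u_nO$ are bounded in $H^2$, and they converge weakly in $H^2$ to $uO$. Therefore $u$ belongs to the Smirnov class in the half-disc, and
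\begin{equation}
\label{weak}
u_n\rightharpoonup u\quad\text{weakly in }L^2(\bd,|\rho|\sigma).
\end{equation}

Since $\dd\lambda_n=p_n(u_n+\varphi_n/r_n)\,\dd\mu$, the measures $\lambda_n$ converge weakly to a measure $\lambda$. By \eqref{weak}, its absolutely continuous part is $p\rho u\,\dd t/(2\pi\ic w(\tr))$. The function $Z:=\lim Z_n=-\CC\lambda-q$ vanishes on $D^{(0)}$ and equals $v$ on $D^{(1)}$. By \eqref{localC}, for $\zeta$ in the lower half-disc,
\[
v(\zeta)=Z(\zeta)-Z(\bar\zeta)=\int\frac{2\ic|\im\zeta|}{|s-\zeta|^2}\,c(s)\,\dd\lambda(s)+\psi(\bar\zeta)-\psi(\zeta),
\]
where $\psi$ is holomorphic in the disc. The first term is the Poisson integral of a finite measure. Hence $v$ belongs to $H^1$ in a smaller half-disc, and Fatou's theorem gives
\begin{equation}
\label{jump}
v^\mp=p\rho u^\pm\quad\text{almost everywhere on }\Delta.
\end{equation}

Now define $\Theta$ by \eqref{Theta}. By Lemma~\ref{lem:S}(i), it belongs to the Smirnov class in both half-discs. Its two traces coincide, by \eqref{jump} and $S^+S^-=1/\rho$. They are locally integrable, because
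\[
|u/S|=\big(|u|^2|\rho|\big)^{1/2}\big(|\rho||S|^2\big)^{-1/2}.
\]
So $\Theta$ is locally in $H^1$ on both sides of the diameter, and Morera's theorem shows that it is holomorphic across it.

\subsection{Cut-off Functions}

Fix $B>A$. Let $t_0\in\Delta$, let $x$ and $k$ be as in \eqref{local}, and for small $\tau>0$ put
\[
\Pi:=\Big\{\big|\arg(\tau-x^k)\big|<\frac{\pi}{3B},\ \re x^k>-\tau\Big\},\qquad\chi:=\exp\big\{\tau^{-B}-(\tau-x^k)^{-B}\big\}.
\]
Then $\Pi$ is a Jordan domain containing $t_0$. Its boundary meets $\Delta$ only at the $k$ points where $x^k=\tau$. The function $\chi$ is holomorphic in $\Pi$ and continuous in $\overline\Pi$. It satisfies $\chi(t_0)=1$ and $0<\chi\leq1$ on $\Delta\cap\Pi$. In integrals over $\Delta$ we set $\chi=0$ outside $\Pi$.

On $\partial\Pi$ we have $\delta\asymp|\tau-x^k|$ and $\re(\tau-x^k)^{-B}\geq\frac12|\tau-x^k|^{-B}$. Hence, for each fixed $\tau$,
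\begin{equation}
\label{cutoff}
|\chi|\exp\big(C\delta^{-A}\big)\quad\text{is bounded on }\partial\Pi\text{ for every }C.
\end{equation}

\subsection{Junctions}
\label{ssec:junction}

Let $t_0=e\in E_1$ and $\bP:=\pi^{-1}(\Pi)$, which consists of one or two coordinate domains. Take $\tau$ so small that $|\rho|\asymp1$ and $\nu_s=0$ near $\overline\Pi\cap\Delta$. Define
\[
Y_n:=\rho(e)u_n+Z_n/p_n\quad\text{on }D^{(0)},\qquad Y_n:=Z_n/p_n\quad\text{on }D^{(1)}.
\]
Equivalently, $r_nY_n$ equals $\rho(e)Q_n-wR_n$ on $D^{(0)}$ and $wR_n$ on $D^{(1)}$.

By \eqref{Z} and \eqref{localC}, $Z_n$ is locally the sum of a holomorphic function and the Cauchy integral of a square integrable one. The jump of $Y_n$ across $\bd$ is
\[
J_n:=(\rho(e)-\rho)u_n-\rho\varphi_n/r_n.
\]
Applying Cauchy's formula in every sector of a component of $\bP$, we obtain
\begin{equation}
\label{cauchy}
(\chi Y_n)(\zeta)=\frac1{2\pi\ic}\int_{\bd\cap\bP}\frac{(\chi J_n)(s)}{s-\zeta}\,\dd s+B_n(\zeta),\qquad B_n(\zeta):=\frac1{2\pi\ic}\oint_{\partial\bP}\frac{(\chi Y_n)(s)}{s-\zeta}\,\dd s,
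\end{equation}
where both integrals are taken within that component.

The functions $Y_n$ converge to the function $Y$ equal to $\rho(e)u$ on $D^{(0)}$ and to $v/p$ on $D^{(1)}$. By \eqref{apriori}, \eqref{cutoff}, and dominated convergence, $B_n$ tends to a limit $B_\infty$, locally uniformly in $\bP$ and uniformly on $\bd\cap\bP$. In view of \eqref{weak},
\begin{equation}
\label{cauchylim}
(\chi Y)(\zeta)=\frac1{2\pi\ic}\int_{\bd\cap\bP}\frac{\big(\chi(\rho(e)-\rho)u\big)(s)}{s-\zeta}\,\dd s+B_\infty(\zeta).
\end{equation}

We draw two conclusions. First, the Cauchy--Schwarz inequality in \eqref{cauchylim} gives $|u|,|v|\leq C\dist(\zeta,\bd)^{-1/2}$ near $\zeta=0$. By Lemma~\ref{lem:S}(ii), $|\Theta|\leq C\dist(\zeta,\bd)^{-3/4}$. The function $\Theta$ is holomorphic in a punctured disc, and the integral of $|\Theta|$ over $|\zeta|=\varrho$ is $O(\varrho^{1/4})$. So the singularity is removable, and we have proved that $(u,v)\in\HH^{0,0}(p)$.

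Second, $Q_n$ cannot concentrate at $e$. Write $\|\cdot\|_\tau$ for the norm of $L^2(\bd\cap\bP,\sigma)$. The Cauchy operator is bounded in $L^2$ on a finite union of rays \cite{BK}, so the constants in the rest of this subsection do not depend on $\tau$. On $\Delta$ we have
\[
\rho(Q_n+\varphi_n)=(wR_n)^++(wR_n)^-,
\]
and $wR_n=r_n^*Y_n$ on $D^{(1)}$. Taking traces from $D^{(1)}$ in \eqref{cauchy}, we get
\[
\|\chi Q_n\|\leq C\Big(\sup_{\Delta\cap\Pi}|\rho-\rho(e)|\,\|\chi Q_n\|+\|\varphi_n\|+\|B_n\|_\tau\Big).
\]
For small $\tau$, condition (S3) allows us to absorb the first term into the left-hand side. By \eqref{jump}, the trace of $Y$ from $D^{(1)}$ is $\rho u$, so \eqref{cauchylim} gives $\|B_\infty\|_\tau\leq C\|u\|_\tau$. Therefore
\begin{equation}
\label{noconc}
\limsup_{n\to\infty}\|\chi Q_n\|\leq C\|u\|_\tau.
\end{equation}

\subsection{Strong Convergence}
\label{ssec:strong}

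Put $\Upsilon_n:=Q_n+\varphi_n-F_n$. We must show that $\|\Upsilon_n\|\to0$.

By \eqref{jump}, the function $v/(wr_n)$ has the jump $\rho F_n/w^+$ across $\Delta$, and it vanishes at infinity. Since $v=p\Theta/S$, the remark after Lemma~\ref{lem:S} shows that this function is the Cauchy transform of $F_n\,\dd\mu$. Thus
\begin{equation}
\label{transform}
\int\frac{\Upsilon_n(t)\,\dd\mu(t)}{t-z}=\frac{v_n-v}{wr_n}(z).
\end{equation}

Let $t_0$ be a regular point, and let $z\mapsto z^\#$ be the reflection $x\mapsto\bar x$. Since $k\leq2$, it fixes the points of $\Delta$ near $t_0$. It also preserves $\Pi$ and, by \eqref{local}, the Green function. The function $Q_n^\#(z):=\overline{Q_n(z^\#)}$ is holomorphic near $\overline\Pi$ and equals $\overline{Q_n}$ on $\Delta$. By \eqref{rn},
\[
\big|Q_n^\#(z)/r_n(z)\big|\leq C\big|u_n(z^\#)\big|.
\]
Cauchy's formula for $\chi Q_n^\#$, Fubini's theorem, and \eqref{transform} give
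\begin{equation}
\label{first}
\int\chi\,\overline{Q_n}\,\Upsilon_n\,\dd\mu=-\frac1{2\pi\ic}\oint_{\partial\Pi}\chi\,\frac{Q_n^\#}{r_n}\,\frac{v_n-v}{w}\,\dd z\to0.
\end{equation}
Here both the use of Fubini's theorem and the passage to the limit are justified by \eqref{apriori} and \eqref{cutoff}.

Next, the functions $r_n^*/r_n$ are uniformly bounded near $\Delta$ and tend to zero off $\Delta$. So their traces $r_n^\mp/r_n^\pm$ tend to zero weak$^*$ in $L^\infty(\sigma)$. Together with \eqref{weak}, this shows that
\[
\frac{\Upsilon_n}{r_n^\pm}=u_n^\pm+\frac{\varphi_n}{r_n^\pm}-\frac p{p_n}\Big(u^\pm+u^\mp\frac{r_n^\mp}{r_n^\pm}\Big)\rightharpoonup0\quad\text{weakly in }L^2(|\rho|\sigma).
\]
Since $\overline{r_n^\pm}=|r_n^\pm|^2/r_n^\pm$ and $|r_n^\pm|$ converges uniformly, it follows that $\int\chi\overline{F_n}\Upsilon_n\,\dd\mu\to0$. Combining this with \eqref{first} and $\|\varphi_n\|\to0$, we obtain
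\[
\int\chi|\Upsilon_n|^2e^{\ic\theta}\xi\,\dd\nu\to0.
\]
If $\tau$ is small, then by (S2) the values of $e^{\ic\theta}\xi$ on $\Delta\cap\Pi$ lie in a circular arc of length less than $\pi$. Hence $\int\chi|\Upsilon_n|^2\,\dd\nu\to0$.

We conclude that $\Upsilon_n\to0$ in $L^2(\nu)$ on every compact subset of $\Delta\setminus E_1$. At a junction we have $\chi(e)=1$, the estimate \eqref{noconc}, and $\|\chi F_n\|\leq C\|u\|_\tau$. Therefore
\[
\limsup_{n\to\infty}\|\Upsilon_n\|\leq C\sum_{e\in E_1}\|u\|_\tau
\]
for all small $\tau$. Letting $\tau\to0$ finishes the proof of Proposition~\ref{prop}. \qed

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply Proposition~\ref{prop} with $\varphi_n=0$, and note that $p/p_n\to1$ uniformly on $\Delta$. The limit is non-zero because $\|F_n\|\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that every infinite subset of $\N_\varepsilon$, with any choice of denominators, contains a subsequence on which the claims hold. Scale the denominators to norm one and take a subsequence as in Theorem~\ref{thm:all}.

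By Lemma~\ref{lem:compact}(ii), $u(\infty)\neq0$. The number $u_n(\infty)$ is $\cp(\Delta)^n$ times the coefficient of $z^n$ in $Q_n$. So eventually $\deg Q_n=n$, and the monic denominator is $\cp(\Delta)^nQ_n/u_n(\infty)$.

The space $\HH^{0,0}(p)$ is one-dimensional, so by Lemma~\ref{lem:compact}(i) the pairs \eqref{pairs} converge to $(u,v)/u(\infty)$. Their first components also converge in $L^2(\bd,|\rho|\sigma)$, because $S$ belongs to this space and the functions $\Theta_n$ converge uniformly on $\bd$. The claims now follow from Theorem~\ref{thm:all} and \eqref{rn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
As $\Delta$ contains no loops, $\rho$ has a continuous argument, and $\mu$ is a Szeg\H{o} measure. We first claim that for large $n\in\N_\varepsilon$,
\begin{equation}
\label{stable}
\deg P<n,\quad\int t^j(P+\varphi)\,\dd\mu=0\ \ (0\leq j<n)\quad\Longrightarrow\quad\|P\|\leq C\|\varphi\|.
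\end{equation}
Otherwise Proposition~\ref{prop} applies to a sequence of such polynomials of norm one. The limit has $u(\infty)=0$, so it is zero by Lemma~\ref{lem:compact}(ii). Then $F_n=0$, and the norms tend to zero, which is a contradiction.

Let $\ell$ be a polynomial realizing $\mathcal E_n$, and let $T_n$ be the polynomial part of $\Psi_n+\ell\Psi_n^*$ at infinity. It is monic of degree $n$. The difference $\Psi_n+\ell\Psi_n^*-T_n$ is the Cauchy integral over $\Delta$ of its jump
\[
(1-\ell\rho)(\Psi_n^+-\Psi_n^-),
\]
whose norm is at most $C\mathcal E_n\cp(\Delta)^n$. The Cauchy operator is bounded in $L^2(\Delta,\sigma)$, since $1/|w|$ is a Muckenhoupt $A_2$ weight \cite{BK}. Taking traces and writing $F:=\Psi_n^++\Psi_n^-$, we get $\|T_n-F\|\leq C\mathcal E_n\cp(\Delta)^n$.

The Cauchy transform of $F\,\dd\mu$ is $\Psi_n^*/w=O(z^{-n-1})$, so $F$ is orthogonal to the polynomials of degree less than $n$. Hence \eqref{stable} applies with $P=Q_n-T_n$ and $\varphi=T_n-F$. This proves the estimate in norm.

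The bounds \eqref{apriori} for this $P$ and $\varphi$ give the stated estimates for $Q_n-T_n$ and $wR_n-\Psi_n^*$. Finally, $|\ell|\leq Ce^{ng_\Delta}$ by the Bernstein--Walsh inequality, so $|T_n-\Psi_n|\leq C\cp(\Delta)^n$ on compact subsets of $\C\setminus\Delta$.
\end{proof}

\subsection{Failure at a Junction}

We now prove Theorem~\ref{thm:counter}. The reason for the failure is that the scaling limit of the Christoffel--Darboux kernel at a junction is indefinite. Let $k\geq3$ arcs meet at $e$. Put $\kappa=1/2$ if $k$ is odd and $\kappa=0$ if $k$ is even.

\smallskip
\emph{Step 1: the indices.} Fix $\varepsilon$ such that $\N_{2\varepsilon}(1)$ is infinite. We claim that there is $\eta_0>0$ for which
\begin{equation}
\label{open}
\N_{2\varepsilon}(1)\subset\N_\varepsilon(\rho)\quad\text{whenever}\quad\int|\log\rho|\,\dd\sigma<\eta_0.
\end{equation}
Otherwise there are weights with $\log\rho^{(i)}\to0$ in $L^1(\sigma)$, and indices $n_i\in\N_{2\varepsilon}(1)\setminus\N_\varepsilon(\rho^{(i)})$ with $p_{n_i}\to p$. The Szeg\H{o} functions of these weights tend to $1$ locally uniformly in $\C\setminus\Delta$. So the proof of Lemma~\ref{lem:compact}(i) applies to their solutions of BVP$_{n_i}$ and BVP$_{n_i-1}$. It produces non-zero elements of the spaces $\HH^{0,0}(p)$ and $\HH^{-1,1}(p)$ of the weight $1$.

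By Lemma~\ref{lem:compact}(ii), the corresponding functions $u_1$ and $z^{-g-1}v_2$ have no zeros in $\{1/\varepsilon\leq|z|\leq\infty\}$. Hence $n_i\in\N_\varepsilon(\rho^{(i)})$ for some large $i$, a contradiction.

\smallskip
\emph{Step 2: the kernel.} Let $\rho$ be continuous, non-vanishing, and equal to $1$ near $e$, and let $n\to\infty$ in $\N_\varepsilon(\rho)$. Let $Q$ and $\tilde Q$ be denominators of norm one for the indices $n$ and $n-1$, with remainders $R$ and $\tilde R$. Then $W_n:=Q\tilde R-R\tilde Q$ is a bounded polynomial, that is, a constant.

Apply Theorem~\ref{thm:all} to both indices, and recall that $|r_n/r_{n-1}|\asymp e^G$. Along a subsequence, $(Q/r_n,wr_nR)$ and $(\tilde Q/r_n,wr_n\tilde R)$ converge to non-zero elements of $\HH^{0,0}(p)$ and $\HH^{-1,1}(p)$. By Lemma~\ref{lem:compact}(ii), $W_n$ tends to a non-zero limit. Orthogonality shows that the kernel
\[
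K_n(z,y):=-\frac{Q(z)\tilde Q(y)-\tilde Q(z)Q(y)}{W_n\,(z-y)}
\]
reproduces the polynomials of degree less than $n$ with respect to $\mu$.

Let $X$ equal $Q-wR$ on $D^{(0)}$ and $wR$ on $D^{(1)}$, and define $\tilde X$ in the same way. Then
\[
X(\z)+X(\z^*)=Q(z),\qquad X(\z)\tilde X(\z^*)-X(\z^*)\tilde X(\z)=w(\z)W_n.
\]
For small $\tau$ the jump $J_n$ in \eqref{cauchy} is zero. So $X/r_n$ and $\tilde X/r_{n-1}$ are holomorphic and uniformly bounded near $\pi^{-1}(e)$. By \eqref{rn} we can write
\[
X=e^{-\ic n\Lambda}(\alpha+\beta w),\qquad\tilde X=e^{-\ic n\Lambda}(\tilde\alpha+\tilde\beta w),
\]
where $\alpha,\beta,\tilde\alpha,\tilde\beta$ are holomorphic in $z$ and uniformly bounded near $e$.

Put $\mathsf c_n:=\cos n\Lambda$ and $\mathsf s_n:=w\sin n\Lambda$, which are holomorphic functions of $z$. The two identities above become
\[
Q=2\alpha\mathsf c_n-2\ic\beta\mathsf s_n,\qquad\beta\tilde\alpha-\alpha\tilde\beta=W_n/2,
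\]
and $\tilde Q$ has the same form as $Q$. Therefore, as long as $n\Lambda(z)$ and $n\Lambda(y)$ stay bounded,
\[
K_n(z,y)=2\ic\,\frac{\mathsf s_n(z)\mathsf c_n(y)-\mathsf c_n(z)\mathsf s_n(y)}{z-y}+O(1).
\]

On the left side of the arc $\{x>0\}$ we have $\Lambda=x^{k/2}$ and $w^+=\mathrm{const}\cdot x^\kappa(1+O(x))$. Take $z$ and $y$ on this arc, with $x(z)=n^{-2/k}s$ and $x(y)=n^{-2/k}s'$. The densities with respect to $\dd s'$ then converge, uniformly for $s,s'$ in compact subsets of $(0,\infty)$:
\begin{equation}
\label{scaling}
K_n(z,y)\,\dd\mu(y)\to\mathsf K(s,s')\,\frac{\dd s'}{(s')^\kappa},
\end{equation}
where
\[
\mathsf K(s,s'):=\frac{s^\kappa\sin s^{k/2}\,\cos(s')^{k/2}-(s')^\kappa\sin(s')^{k/2}\,\cos s^{k/2}}{\pi(s-s')}.
\]
The convergence holds on the diagonal as well, because the rescaled functions $\mathsf c_n$ and $\mathsf s_n$ converge locally uniformly for complex $s$.

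\smallskip
\emph{Step 3: a degenerate index.} The kernel $\mathsf K$ is real, symmetric, and continuous on $[0,\infty)^2$. Since $\kappa+k/2\geq2$, we have $\mathsf K(0,0)=0$, while $\mathsf K(s,0)\neq0$ for small $s>0$. Hence $\det[\mathsf K(s_i,s_j)]_{i,j=1}^2<0$ for some $s_1,s_2>0$.

Fix a continuous function $\phi\geq0$ whose support is a compact interval in $(0,\infty)$ and which is positive at $s_1$ and $s_2$. The compact self-adjoint operator with kernel $\mathsf K$ in $L^2(\phi s^{-\kappa}\dd s)$ has a negative eigenvalue $-1/\lambda_*$. So its Fredholm determinant $\det(I+\lambda\mathsf K)$ vanishes at $\lambda=\lambda_*>0$. Note that $\phi$ and $\lambda_*$ depend only on $k$.

Put $\phi_n:=\phi(n^{2/k}x)$ on the arc $\{x>0\}$ and $\phi_n:=0$ elsewhere. Let $\mathsf H_n(\rho):=\det[m_{i+j}]_{i,j=0}^{n-1}$, where $m_j:=\int t^j\dd\mu$. The index $n$ is normal exactly when $\mathsf H_n\neq0$, which is the case for large $n\in\N_\varepsilon(\rho)$ by Theorem~\ref{thm:main}. The ratio
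\[
\mathsf H_n\big(\rho(1+\lambda\phi_n)\big)/\mathsf H_n(\rho)
\]
is the Fredholm determinant of the kernel $\lambda K_n(z,y)\phi_n(y)\,\dd\mu(y)$. By \eqref{scaling} and Hadamard's inequality, it converges to $\det(I+\lambda\mathsf K)$ locally uniformly in $\lambda$. Hurwitz's theorem gives complex numbers $\lambda_n\to\lambda_*$ such that $\mathsf H_n(\rho(1+\lambda_n\phi_n))=0$.

\smallskip
\emph{Step 4: a large denominator.} For a normal index, the monic denominator is given by
\[
Q_n(z_0)=\mathsf G_n/\mathsf H_n,\qquad\mathsf G_n:=\det[z_0m_{i+j}-m_{i+j+1}]_{i,j=0}^{n-1}.
\]
As a polynomial in the moments, $\mathsf H_n$ is irreducible. Indeed, it is linear in $m_{2n-2}$ with coefficient $\mathsf H_{n-1}$, which is irreducible by induction. Moreover, $\mathsf H_{n-1}$ does not divide $\mathsf H_n$, as one sees by making $m_{n-1}$ the only non-zero moment.

The polynomial $\mathsf G_n$ has the same degree as $\mathsf H_n$ and involves $m_{2n-1}$, so it is not a multiple of $\mathsf H_n$. Hence $\mathsf G_n/\mathsf H_n$ is unbounded near every point of the hypersurface $\mathsf H_n=0$.

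Continuous complex perturbations of the weight, supported on the subarc that carries $\phi_n$, change $(m_0,\ldots,m_{2n-1})$ by an arbitrary vector. Therefore an arbitrarily small perturbation of $\rho(1+\lambda_n\phi_n)$ of this kind makes $n$ normal and $|Q_n(z_0)|$ as large as we wish.

\smallskip
\emph{Step 5: iteration.} Start with $\rho_0\equiv1$. Suppose that $\rho_{j-1}$ is continuous, non-vanishing, equal to $1$ near $e$, and satisfies $\int|\log\rho_{j-1}|\,\dd\sigma<\eta_0/2$. By \eqref{open} and Steps 2--4, there are arbitrarily large $n_j\in\N_{2\varepsilon}(1)$ and continuous weights $\rho_j$ with the following properties:
\begin{itemize}
\item $\rho_j=\rho_{j-1}$ outside the support $I_j$ of $\phi_{n_j}$, which is a subarc disjoint from $I_1,\ldots,I_{j-1}$;
\item $|\rho_j-1-\lambda_*\phi_{n_j}|<\eta/(2j)$ on $I_j$;
\item for the weight $\rho_j$, the index $n_j$ is normal and $|Q_{n_j}(z_0)|>j\,\cp(\Delta)^{n_j}e^{n_jg_\Delta(z_0)}$.
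\end{itemize}

The last property is open with respect to the $L^1(\sigma)$ norm of the weight. The weights $\rho_j$ are bounded uniformly in $j$, and $\sigma(I_j)\to0$ as $n_j\to\infty$. So, if the indices $n_j$ grow fast enough, the induction can be continued, and the last property holds for every $j$ for the limit $\rho:=\lim\rho_j$. This limit also satisfies the hypothesis of \eqref{open}, so $n_j\in\N_\varepsilon(\rho)$.

The weight $\rho$ is continuous off $e$, and $1/2\leq|\rho|\leq C$. Its argument is less than $\eta/j$ in absolute value on $I_j$ and vanishes outside these subarcs, so it is continuous on $\Delta$. Finally, the pairs \eqref{pairs} are bounded at $z_0$, and therefore \eqref{SA} fails along $\{n_j\}$. This proves Theorem~\ref{thm:counter}. \qed

\begin{thebibliography}{99}

\bibitem{Akh60}
N.I. Akhiezer.
\newblock Orthogonal polynomials on several intervals.
\newblock {\em Dokl. Akad. Nauk SSSR}, 134:9--12, 1960.

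\bibitem{AY15}
A.I. Aptekarev and M.L. Yattselev.
\newblock Pad\'e approximants for functions with branch points --- strong asymptotics of Nuttall--Stahl polynomials.
\newblock {\em Acta Math.}, 215:217--280, 2015.

\bibitem{BY09}
L.~Baratchart and M.~Yattselev.
\newblock Convergent interpolation to Cauchy integrals over analytic arcs.
\newblock {\em Found. Comput. Math.}, 9:675--715, 2009.

\bibitem{BY13}
L.~Baratchart and M.~Yattselev.
\newblock Pad\'e approximants to certain elliptic-type functions.
\newblock {\em J. Anal. Math.}, 121:31--86, 2013.

\bibitem{BarY20}
A.~Barhoumi and M.L. Yattselev.
\newblock Asymptotics of polynomials orthogonal on a cross with a Jacobi-type weight.
\newblock {\em Complex Anal. Oper. Theory}, 14, 2020. arXiv:1911.10533.

\bibitem{BarY24}
A.B. Barhoumi and M.L. Yattselev.
\newblock Non-Hermitian orthogonal polynomials on a trefoil.
\newblock {\em Constr. Approx.}, 59:271--331, 2024.

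\bibitem{BK}
A.~B\"ottcher and Yu.I. Karlovich.
\newblock {\em Carleson Curves, Muckenhoupt Weights, and Toeplitz Operators}.
\newblock Birkh\"auser, Basel, 1997.

\bibitem{BS}
A.~B\"ottcher and B.~Silbermann.
\newblock {\em Analysis of Toeplitz Operators}.
\newblock Springer, Berlin, second edition, 2006.

\bibitem{Duren}
P.L. Duren.
\newblock {\em Theory of $H^p$ Spaces}.
\newblock Academic Press, New York, 1970.

\bibitem{Garnett}
J.B. Garnett.
\newblock {\em Bounded Analytic Functions}.
\newblock Academic Press, New York, 1981.

\bibitem{Koosis}
P.~Koosis.
\newblock {\em The Logarithmic Integral I}.
\newblock Cambridge University Press, 1988.

\bibitem{Mag87}
A.P. Magnus.
\newblock Toeplitz matrix techniques and convergence of complex weight Pad\'e approximants.
\newblock {\em J. Comput. Appl. Math.}, 19:23--38, 1987.

\bibitem{Nut84}
J.~Nuttall.
\newblock Asymptotics of diagonal Hermite--Pad\'e polynomials.
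\newblock {\em J. Approx. Theory}, 42:299--386, 1984.

\bibitem{Nut90}
J.~Nuttall.
\newblock Pad\'e polynomial asymptotics from a singular integral equation.
\newblock {\em Constr. Approx.}, 6:157--166, 1990.

\bibitem{NutS77}
J.~Nuttall and S.R. Singh.
\newblock Orthogonal polynomials and Pad\'e approximants associated with a system of arcs.
\newblock {\em J. Approx. Theory}, 21:1--42, 1977.

\bibitem{St85}
H.~Stahl.
\newblock Extremal domains associated with an analytic function. I, II.
\newblock {\em Complex Variables Theory Appl.}, 4:311--324, 325--338, 1985.

\bibitem{St86}
H.~Stahl.
\newblock Orthogonal polynomials with complex valued weight function. I, II.
\newblock {\em Constr. Approx.}, 2:225--240, 241--251, 1986.

\bibitem{St97}
H.~Stahl.
\newblock The convergence of Pad\'e approximants to functions with branch points.
\newblock {\em J. Approx. Theory}, 91:139--204, 1997.

\bibitem{Suet00}
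S.P. Suetin.
\newblock Uniform convergence of Pad\'e diagonal approximants for hyperelliptic functions.
\newblock {\em Mat. Sb.}, 191(9):81--114, 2000.

\bibitem{Suet03}
S.P. Suetin.
\newblock Convergence of Chebysh\"ev continued fractions for elliptic functions.
\newblock {\em Mat. Sb.}, 194(12):63--92, 2003.

\bibitem{Szego}
G.~Szeg\H{o}.
\newblock {\em Orthogonal Polynomials}.
\newblock Amer. Math. Soc., Providence, RI, fourth edition, 1975.

\bibitem{Wid69}
H.~Widom.
\newblock Extremal polynomials associated with a system of curves in the complex plane.
\newblock {\em Adv. Math.}, 3:127--232, 1969.

\bibitem{Y15}
M.L. Yattselev.
\newblock Nuttall's theorem with analytic weights on algebraic S-contours.
\newblock {\em J. Approx. Theory}, 190:73--90, 2015. arXiv:1406.0832.

\end{thebibliography}

\end{document}
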